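\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bCP{\mathbb{CP}}
\def\bZ{\mathbb{Z}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[From exotic tori to the Clifford torus]{Smooth Lagrangian mean curvature flow from\\ exotic tori to the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that each of Vianna's exotic monotone Lagrangian tori in $\bCP^2$ is Hamiltonian isotopic to a torus whose mean curvature flow is smooth for all time and converges to a minimal Clifford torus. No symmetry is assumed and no surgery is performed: the flow changes its Hamiltonian isotopy class by passing through immersed tori. More generally, for Lagrangians with exact mean curvature form in any K\"ahler--Einstein surface, every finite sequence of mutations can be undone by a smooth flow in arbitrarily short time. In particular, Seidel's infinitely many knotted Lagrangian spheres have representatives which flow smoothly to a single special Lagrangian.
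\end{abstract}

\maketitle

\section{Introduction}

The complex projective plane contains infinitely many Hamiltonian isotopy classes of monotone Lagrangian tori. Vianna \cite{Via} found one for each Markov triple, by repeatedly mutating the Clifford torus. Evans \cite{Eva} observed that a mutation is also the natural surgery at a Lawlor neck singularity of Lagrangian mean curvature flow. He proposed, as a Fano counterpart of the Thomas--Yau conjecture (\cite{TY}, \cite{Joy}), that the flow with surgery should carry every exotic torus to a minimal Clifford torus. In this paper we show that the predicted limit is attained from an open set of initial tori in every one of Vianna's classes, and that it is attained without any singularity.

\begin{thm}[Main theorem]\label{thm-main}
Let $L\subset\bCP^2$ be any of Vianna's tori. Then $L$ is Hamiltonian isotopic to a torus whose mean curvature flow for the Fubini--Study metric is smooth for all time and converges smoothly to a minimal Clifford torus. The tori with this property form a $C^\infty$-open subset of the Hamiltonian isotopy class of $L$.
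\end{thm}

Evans proved his conjecture for tori with an $(S^1\times\bZ_2)$-symmetry, which allows only the Clifford and Chekanov classes; see \cite{FKW} for other symmetric flows in positive K\"ahler--Einstein manifolds. We know of no earlier convergence result, with or without surgery, in any of the remaining classes.

The absence of singularities goes against the available evidence. Every equivariant Chekanov torus becomes singular in finite time \cite{Eva}. Moreover, by a recent theorem of Luo--Ma--Yin \cite{LMY}, no exotic class contains a minimal torus to which a flow could converge. The explanation is that in codimension two a smooth flow need not remain embedded. Our tori acquire double points and lose them again, and they emerge in a different Hamiltonian isotopy class. The general statement is as follows.

\begin{thm}\label{thm-mut}
Let $L$ be a closed connected embedded Lagrangian with exact mean curvature form in a K\"ahler--Einstein surface, and let $L'$ be obtained from $L$ by finitely many mutations and Hamiltonian isotopies. Let $\cU$ be a $C^\infty$-neighbourhood of $L$ in its Hamiltonian isotopy class, and let $T>0$. Then $L'$ is Hamiltonian isotopic to a Lagrangian whose mean curvature flow enters $\cU$ before time $T$, and is smooth until it does so.
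\end{thm}

The hypothesis holds for monotone Lagrangians in $\bCP^2$ and for zero-Maslov Lagrangians in Calabi--Yau surfaces. We highlight one further consequence in each setting. Evans constructed flows with surgery that alternate between the Clifford and Chekanov classes. A smooth flow can follow any finite itinerary.

\begin{thm}\label{thm-itin}
Let $L^1,\dots,L^n$ be any of Vianna's tori. There is a smooth Lagrangian mean curvature flow $(L_t)_{t\ge0}$ in $\bCP^2$ converging to a minimal Clifford torus, and there are times $t_1<\dots<t_n$, such that $L_{t_i}$ is embedded and Hamiltonian isotopic to $L^i$.
\end{thm}

In the Calabi--Yau case, write $\tau_V$ for the Dehn twist in a Lagrangian sphere $V$.

\begin{thm}\label{thm-CY}
Let $S$ be an embedded special Lagrangian sphere in a Calabi--Yau surface, and let $V$ be an embedded Lagrangian sphere meeting $S$ transversely in one point. For every $k\in\bZ$, the sphere $\tau_V^{2k}(S)$ is Hamiltonian isotopic to one whose mean curvature flow is smooth for all time and converges smoothly to $S$.
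\end{thm}

For adjacent standard spheres in the $A_3$ Milnor fibre, which are special Lagrangian for suitable Gibbons--Hawking metrics, Seidel \cite{Sei} proved that the spheres $\tau_V^{2k}(S)$ are pairwise not Lagrangian isotopic. The possibility that a smooth flow might exchange the two Lagrangian connect sums by becoming immersed was an obstacle in Neves' construction of finite-time singularities \cite{Nev}. Sz\'ekelyhidi \cite{Sze} recently excluded it for initial data of Neves' type. Our results show that for other initial data it does happen.

We stress that these are statements about suitably chosen initial surfaces. By \cite{Eva} the conclusion of Theorem \ref{thm-main} cannot hold for every initial torus, and we do not construct a flow with surgery from an arbitrary one. Also, the spheres in Theorem \ref{thm-CY} are not claimed to be almost calibrated.

We now describe the proof, which builds the flow from its end towards its beginning. Section \ref{sec-prelim} contains a comparison lemma which turns approximate flows into exact ones.

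A mutation of $L$ is determined by a Lagrangian disc $D$ with boundary on $L$. In Section \ref{sec-retract} we drag $L$ over $D$ in two very close sheets, joined by a neck at the centre of $D$. The neck opens into a fold, which travels outwards like a grim reaper and restores $L$ almost at once. This reduces the problem to a neighbourhood of a point.

In Section \ref{sec-change} we change the shape of the neck, a little at a time and at ever smaller scales, until it consists of two almost parallel sheets joined at two branch points.

In Section \ref{sec-reverse} we mutate such a neck by adding a thin ridge and valley to its potential, away from the branch points. Here the flow is close to the linear heat equation, which erases them, and this is where the Hamiltonian isotopy class changes. The theorems are deduced in Section \ref{sec-proofs}.

Several ideas come from elsewhere. The necks are the self-expanders of Anciaux \cite{Anc} and Joyce--Lee--Tsui \cite{JLT}, and flows which leave a double point along an expander were constructed by Begley--Moore \cite{BM}. The description of a mutation as the flip of an edge of a trivalent graph is familiar from Legendrian surface theory (\cite{TZ}, \cite{CZ}).

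\section{Preliminaries}\label{sec-prelim}

\subsection{Lagrangian mean curvature flow}

Let $(M,g,J,\omega)$ be a K\"ahler--Einstein surface with $\operatorname{Ric}=\kappa g$. Lagrangians are immersed unless stated otherwise. We identify $\bC^2$ with $T^*\bR^2$.

For a family of Lagrangians $L_t$, write the normal velocity as $JY^\sharp$ and the mean curvature vector as $JH^\sharp$. The $1$-forms $Y$ and $H$ are closed, and
\begin{equation}\label{eq-flux}
\tfrac{d}{dt}[H]=\kappa[Y].
\end{equation}
Mean curvature flow preserves the Lagrangian condition \cite{Smo} and is the equation $Y=H$. We say that the family has \emph{defect} $G$ if $Y-H=dG$.

The normal exponential map of a Lagrangian $L$, corrected by Moser's argument along its fibres, gives a Weinstein neighbourhood whose fibres are orthogonal to $L$. This construction is local and commutes with isometries and rescaling. We write $L[v]$ for the graph of $dv$ in it. If $L_t$ has defect $G$ and is parametrised so as to move normally, then $L_t[v]$ is a mean curvature flow whenever
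\begin{equation}\label{eq-graph}
\partial_tv=\kappa v+\mathcal F(x,t,\nabla v,\nabla^2v).
\end{equation}
The converse holds after adding a function of $t$ to $v$. This is the usual reduction of the flow to its potential. The function $\mathcal F$ is smooth, $\mathcal F(x,t,0,X)=-G+\tr\arctan X$, and the linearisation of $\mathcal F$ at $v=0$ is the Laplacian of $L_t$.

\subsection{A comparison lemma}

A positive function $r$ on the space-time track of $L_t$ is a \emph{$\Lambda$-scale} if
\[
|\nabla r|+r|\partial_tr|\le\Lambda,\qquad r^{j+1}\big(|\nabla^jA|+|\nabla^{j+1}G|\big)\le\Lambda\quad(0\le j\le10),
\]
where $A$ is the second fundamental form, and if near each point the geometry of $(M,r^{-2}g)$ is bounded by $\Lambda$ to the same order. Put $\|v\|_k=\sup\sum_{j\le k}r^{j-2}|\nabla^jv|$.

\begin{lem}\label{lem-comp}
For all $\Lambda,\delta>0$ there is $\eta>0$ with the following property. Let $L_t$, $t\in[t_0,t_1]$, be closed Lagrangians with defect $G$ and a $\Lambda$-scale $r$. Let $\|v_0\|_4\le\eta$. Suppose that a smooth function $B$ satisfies $|v_0|\le B(\cdot,t_0)$, $0\le B\le\eta r^2$ and
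\begin{equation}\label{eq-barrier}
(\partial_t-\Delta-\kappa)B\ge|G|+\delta\big(|\nabla^2B|+r^{-1}|\nabla B|\big).
\end{equation}
Then the mean curvature flow of $L_{t_0}[v_0]$ is smooth on $[t_0,t_1]$ and equals $L_t[v]$, where $v$ solves \eqref{eq-graph}, $|v|\le B$ and $\|v\|_3\le\delta$.
\end{lem}

\begin{proof}
Choose $\delta'\le\delta$ so small that, while $\|v\|_3\le\delta'$, equation \eqref{eq-graph} can be written as
\[
\partial_tv=a^{ij}\nabla_i\nabla_jv+b^i\nabla_iv+\kappa v-G,\qquad |a-g^{-1}|+r|b|\le\min(\delta,\tfrac12).
\]
As long as this holds, the maximum principle gives $|v|\le B$. The flow $L_t[v]$ then has curvature at most $C/r$, so the local derivative estimates for mean curvature flow, with the bound on $v_0$, give $\|v\|_4\le C(\Lambda)$. By interpolation $\|v\|_3\le C\eta^{1/4}$. For small $\eta$ this is less than $\delta'/2$, so the bounds persist up to $t_1$.
\end{proof}

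The same local estimates bound the higher derivatives of the flow at scale $r$, for $t>t_0$, and up to $t_0$ wherever the initial surface has such bounds. We use them to pass to limits, which we identify by the next lemma.

\begin{lem}\label{lem-unique}
Let $L_t$, $0<t\le t_1$, be complete Lagrangians in $\bC^2$ with a $\Lambda$-scale that is bounded below on each interval $[t_0,t_1]$. If $v,v'$ solve \eqref{eq-graph}, $\|v\|_3$ and $\|v'\|_3$ are small, and $|v-v'|\le Ct$, then $v=v'$.
\end{lem}

\begin{proof}
On $[t_0,t_1]$ the bounded function $v-v'$ solves a linear parabolic equation with bounded coefficients and no zeroth order term, on surfaces of bounded geometry. Hence $|v-v'|\le Ct_0$. Let $t_0\to0$.
\end{proof}

\subsection{Mutations}

For a curve $\gamma$ in the $(s,p)$-plane avoiding the origin, put
\[
L_\gamma=\{(se,pe):(s,p)\in\gamma,\ e\in S^1\}\subset T^*\bR^2 .
\]
This Lagrangian depends only on the image of its \emph{profile} $\gamma$ in the cone $\bR^2/{\pm1}$.

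A \emph{mutation disc} for an embedded Lagrangian $L$ is an embedded Lagrangian disc $D$ which meets $L$ cleanly along $\partial D$ and nowhere else. There is a symplectic chart around $D$ in which $D$ is the unit disc of the zero section and $L$ has profile $\{s=1\}$. Push the profile along the $s$-axis until it has crossed the vertex of the cone, and adjust it so that the signed area swept out is zero. The result is the \emph{mutation} $\mu_D(L)$. Its Hamiltonian isotopy class is unchanged by Hamiltonian isotopies of the pair $(L,D)$ and by deformations of $D$ through mutation discs. Mutation is reversible, the two Lagrangian surgeries at a transverse double point are mutations of one another, and Vianna's tori are iterated mutations of the Clifford torus. We refer to Pascaleff--Tonkonog \cite{PT} for these facts.

\subsection{Necks}\label{sec-necks}

For $\sigma=(a_1,a_2,\nu)$ with $a_1,a_2>0$ and $\nu\ge0$, set
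\[
P(y)=\frac{e^{\nu y^2}(1+a_1y^2)(1+a_2y^2)-1}{y^2},\qquad
z_k(y)=\sqrt{a_k^{-1}+y^2}\,\exp\int_{-\infty}^y\frac{ia_k\,dx}{(1+a_kx^2)\sqrt{P(x)}},
\]
and $N^\sigma=\{(z_1(y)e_1,z_2(y)e_2):y\in\bR,\ e\in S^1\}$. This is an embedded exact Lagrangian annulus asymptotic to two transverse planes, and it satisfies $\vec H=\nu x^\perp$ \cite{JLT}. The ellipse $y=0$ bounds a flat mutation disc, the \emph{waist}. For $\nu>0$, the family $N^\sigma_t=\sqrt{2\nu t}\,N^\sigma$ is a mean curvature flow. For $\nu=0$ we obtain the necks of Lawlor \cite{Law}. The formula shows that $N^\sigma$ depends continuously on $\sigma$, for $\nu\ge0$, in the $C^k$ norms weighted so as to be scale invariant at infinity.

\begin{defn}\label{def-neck}
A flow $(L_t)_{0<t\le T}$ of closed Lagrangians with $H$ exact \emph{starts with a neck of type} $\sigma\in(0,\infty)^3$ if there is a point $o\in M$ such that:
\begin{enumerate}
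\item in a Darboux chart centred at $o$ and unitary at $o$, the flows $\rho^{-1}L_{\rho^2t}$ converge to $N^\sigma_t$ as $\rho\to0$, smoothly on compact subsets of $(\bC^2\times[0,\infty))\setminus\{(0,0)\}$;
\item away from $o$, the surfaces $L_t$ converge smoothly as $t\to0$ to an embedded surface.
\end{enumerate}
\end{defn}

For small $t$ the surfaces $L_t$ are then embedded and Hamiltonian isotopic to each other. The action of the loop around the neck is constant and tends to zero, so it vanishes. Hence $L_t$ has a mutation disc $D_t$ close to the waist of $N^\sigma_t$. We call the Hamiltonian isotopy class of $\mu_{D_t}(L_t)$ the \emph{mutated class} of the flow.

\section{Retracting a disc}\label{sec-retract}

In Sections \ref{sec-retract}--\ref{sec-reverse} we fix $L$ and an open neighbourhood $\cU$ as in Theorem \ref{thm-mut}, and a mutation disc $D$ for $L$. We decrease $T$ so that $|\kappa|T\le1$ and the flow of $L$ stays in $\cU$ on $[0,T]$. A type $\sigma$ is \emph{good} if some flow on $(0,T]$ starts with a neck of type $\sigma$, has mutated class $[\mu_D(L)]$, and lies in $\cU$ at time $T$.

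\begin{prop}\label{prop-retract}
There is a good type.
\end{prop}

The proof occupies this section. After a Hamiltonian shear fixing $L$, we may assume that $D$ meets $L$ orthogonally. Identify $D$ with the unit disc by coordinates which are orthonormal at the centre and whose radius $s$ has unit gradient along $\partial D$. Extend them to a symplectic chart into $T^*\bR^2$ with fibres orthogonal to the zero section. Then $L$ is tangent to the conormal bundle of $\partial D$, and is moved onto it by a Hamiltonian vanishing to third order on the zero section. So we may also assume that $L$ has profile $\{s=1\}$.

Now multiply all lengths by a large number $R$. Then $L$ has profile $\{s=R\}$, the Einstein constant is $\kappa R^{-2}$, and the metric coefficients in the chart have derivatives $O(R^{-1})$. Constants are independent of $R$.

\subsection{A surface with a double point}

Fix a compactly supported even function $\phi$, smooth on $\bR\setminus\{0\}$, with $\phi(p)=\log(2|p|/\pi)$ for $|p|\le1$ and $\int\phi=0$. Choose even functions $\phi_R$, smooth and positive away from $0$, with
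\[
\phi_R(p)=\operatorname{arsinh}(e^R|p|/\pi)\quad\text{for }|p|\le\tfrac12,
\]
such that $\phi_R-R$ has support in a fixed interval, has integral zero, and converges to $\phi$ smoothly away from $0$. Let $S$ be obtained from $L$ by replacing its profile with $\{s=\phi_R(p)\}$. Put
\[
a=2e^{-R},\qquad\tau=a(\cosh s-1).
\]
Where $\tau$ is small, $S$ has two sheets, the graphs of $\pm\frac\pi2d\tau$. So $S$ is a smooth immersed Lagrangian of uniformly bounded geometry, with one double point at the centre $o$ of $D$. Note that
\begin{equation}\label{eq-tau}
C^{-1}\tau(\tau+a)\le|\nabla\tau|^2\le C\tau(\tau+a),\qquad|\nabla^j\tau|\le C_j(\tau+a).
\end{equation}

Let $S_t$ be the smooth immersed flow of $S$, which exists for a uniform time. For small $\tau$ and $t$ its sheets are the graphs of $dU_\pm$. The mean curvature form of the graph of $dU$ over $D$ has a primitive $\Theta(U)$ which is a smooth function of the $2$-jet of $U$, and we normalise the potentials by
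\begin{equation}\label{eq-norm}
U_\pm(\cdot,0)=\pm\tfrac\pi2\tau,\qquad\partial_tU_\pm=\Theta(U_\pm)\mp\tfrac\pi2 .
\end{equation}
Put $m=(U_++U_-)/2$ and $\psi=(U_+-U_-)/\pi$. Taylor's theorem in $t$ gives
\begin{equation}\label{eq-psi}
m=O(t),\qquad\partial_t\psi=-1+O(\tau+a+t),\qquad\psi=\tau-t+O\big(t(\tau+a+t)\big),
\end{equation}
with the same bounds for all spatial derivatives of the errors.

\subsection{An approximate flow}

The grim reaper $\xi=-\log(2\cos y)$, $|y|<\pi/2$, translates in the $\xi$-direction with unit speed. Its potential $b=\int y\,d\xi$, vanishing at the tip, is a two-valued function of $\xi\ge-\log2$, and $b=\pm\frac\pi2\xi+O(e^{-\xi})$. For a large number $Z$, cut off the last term on $[Z,Z+1]$ to obtain $b_Z$.

We shall use constants $K,\delta,\eta,Z,c_0,R$, chosen in that order, with $a\le c_0\ll Z^{-1}$. Let $t_1=c_0/2$ and $\ell=|\nabla\psi|$. For $0<t\le t_1$, define $\hat L_t$ by replacing the two sheets of $S_t$ over $\{\tau\le c_0\}$ with the closure of the graph of the differential of
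\begin{equation}\label{eq-fold}
U=m+\ell^2\,b_Z(\psi/\ell^2),\qquad\psi>-\ell^2\log2 .
\end{equation}
Where $\psi\ge(Z+1)\ell^2$ we have $U=U_\pm$. We call the remaining part the \emph{fold}. By \eqref{eq-tau} and \eqref{eq-psi}, on the fold we have $|\tau-t|\le CZ(\tau+t)(\tau+t+a)$. Hence there
\begin{equation}\label{eq-ell}
\tau=t\big(1+O(Zc_0)\big),\qquad C^{-1}t(t+a)\le\ell^2\le Ct(t+a).
\end{equation}
Using the parameter of the grim reaper as a coordinate in place of $\psi/\ell^2$, we see that $\hat L_t$ is a smooth closed Lagrangian.

Fix $Z$, let $c_0\to0$, and rescale parabolically by $\ell^{-1}$ at any point of the fold. By \eqref{eq-tau} and \eqref{eq-psi}, $\psi$ becomes an affine function with unit gradient and time derivative $-1$, $\ell$ becomes constant, and $m$ contributes only a fixed translation. So $\hat L_t$ converges smoothly to the product of a line with the truncated grim reaper moving at unit speed.

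The Lagrangian angle changes by $\pi$ across the fold. Thus $\Theta(U_+)-\frac\pi2$ and $\Theta(U_-)+\frac\pi2$ are restrictions of a single primitive of the mean curvature form of $\hat L_t$. By \eqref{eq-norm}, $\hat L_t$ therefore has a defect $G$ supported in the fold. By the previous paragraph,
\begin{equation}\label{eq-G}
\ell^j|\nabla^jG|\le C_je^{-Z}+o(1)\qquad\text{as }c_0\to0 .
\end{equation}

\subsection{An exact flow}

Let $\hat\tau$ be a smooth truncation of $\tau$, equal to $\tau$ where $\tau\le c_0$ and to $2c_0$ where $\tau\ge3c_0$. We regard it as an ambient function near the two sheets, constant on the fibres, and extend it by $2c_0$ over the rest of $\hat L_t$. Its ambient Hessian is $O(c_0)$. Put
\[
\lambda=Kt(t+a),\qquad q=\lambda+\hat\tau-t .
\]
On $\hat L_t$ we have $\hat\tau-t\ge-Ct(t+a)$, by \eqref{eq-psi} and \eqref{eq-ell}. Also $\hat\tau(\hat\tau+a)=t(t+a)+(\hat\tau-t)(\hat\tau+t+a)$. So we can fix $K$ such that, for all small $c_0$,
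\[
q\ge\lambda/2,\qquad|\overline\nabla\hat\tau|^2\le q/10 .
\]
Then $r=\sqrt q$ is a $\Lambda$-scale. The constant $\Lambda$ is independent of $Z$, once $c_0$ is small, because the curvature of the grim reaper decays exponentially.

Consider $f=\lambda^2/q$, which is at most $4r^2$. Along $\hat L_t$,
\[
(\partial_t-\Delta)(\hat\tau-t)=-1-\tr_{\hat L_t}\overline\nabla{}^2\hat\tau+\langle\overline\nabla\hat\tau,J\nabla G\rangle\le-\tfrac9{10}.
\]
For fixed $\hat\tau-t$, the function $f$ is non-decreasing in $\lambda$, and $\lambda$ increases with $t$. Hence for large $R$,
\[
(\partial_t-\Delta-\kappa R^{-2})f\ge\frac{\lambda^2}{q^2}\Big(\frac9{10}-\frac{2|\nabla\hat\tau|^2}{q}-\frac{|\kappa|q}{R^{2}}\Big)\ge\frac{\lambda^2}{2q^2},\qquad
|\nabla^2f|+\frac{|\nabla f|}{r}\le C\frac{\lambda^2}{q^2}.
\]
Choose $\delta$ small, with $C\delta\le1/4$, and take $\eta$ from Lemma \ref{lem-comp}. On the fold $\lambda^2/q^2\ge cZ^{-2}$. By \eqref{eq-G}, the function $B=\eta f/4$ satisfies \eqref{eq-barrier} if we take $Z$ large and then $c_0$ small. We fix these constants.

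Apply Lemma \ref{lem-comp} on $[t_0,t_1]$ with $v_0=0$ and let $t_0\to0$ along a subsequence. For every large $R$ we obtain a mean curvature flow
\begin{equation}\label{eq-LR}
L^R_t=\hat L_t[v],\quad0<t\le t_1,\qquad\|v\|_3\le\delta,\quad|v|\le\eta\lambda\le Ct .
\end{equation}

\subsection{The beginning of the flow}

Fix $R$. Away from $o$ the flow converges smoothly to $S$ as $t\to0$. Under parabolic blow-up at $(o,0)$, the function $\psi$ converges to $a|x|^2/2-ct$ for a constant $c>0$, and $m$ to a multiple of $t$. So $\hat L_t$ converges to a family which is self-similar, rotationally symmetric, and symmetric under $p\mapsto-p$. By \eqref{eq-LR} and Lemma \ref{lem-unique}, the blow-up of $v$ has a unique limit. Hence the blow-up of $L^R_t$ converges to a self-expanding annulus $L_\gamma$ with the same symmetries, whose profile crosses the positive $s$-axis.

The profile solves a second order ordinary differential equation, and is determined up to rotation by its distance from the origin. The expanders of Section \ref{sec-necks} with $a_1=a_2$ realise all distances. So conditions (1) and (2) of Definition \ref{def-neck} hold for some $\sigma$.

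Next we check exactness. Near $L\cup D$ choose a $1$-form $\beta$ with $d\beta=-\omega$ whose restriction to $L$ is exact. Along a Lagrangian regular homotopy we have $\frac d{dt}[\beta]=[Y]$. By \eqref{eq-flux}, $[H]=\kappa R^{-2}[\beta]$ on $L^R_t$, so $\frac d{dt}[\beta]=\kappa R^{-2}[\beta]$ along the flow. As $t\to0$ the periods of $\beta$ tend to zero, because $\int(\phi_R-R)=0$. Thus $\beta$ and $H$ are exact on $L^R_t$.

For small $t$, round the corner of the profile of $S$ using $\sqrt t\,\gamma$, and restore the signed area to zero by a small change away from the origin. Then $L^R_t$ is the graph of an exact form over the resulting surface, and this form is small in the scale-invariant $C^2$ norm. So the two are Hamiltonian isotopic. The rounded profile can be pushed back along the $s$-axis to $\{s=R\}$ through embedded curves of signed area zero. This is a Hamiltonian isotopy which takes the waist to $D$. Hence the mutated class of $L^R_t$ is $[\mu_D(L)]$.

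\subsection{The end of the flow}

Let $R\to\infty$ and take pointed limits on $(0,t_1]$. We use the uniqueness of complete flows of bounded curvature \cite{CY}.

Suppose first that the base points lie on $\partial D$. Then $S$ converges to the product of a line with the graph $\{s-R=\phi(p)\}$. So the limits of $S_t$ and $\hat L_t$ are invariant under translation along that line. By \eqref{eq-LR} and Lemma \ref{lem-unique}, so is every limit of $v$. Thus $L^R_t$ converges to $\gamma_t\times\bR$, where $\gamma_t$ is a curve shortening flow which tends locally smoothly to the graph of $\phi$ as $t\to0$. If instead the base points lie on $L$ and their distance from $\partial D$ tends to infinity, the same argument shows that the limit is the static plane to which $L$ converges. In particular $\gamma_{t_1}$ is smoothly asymptotic to the $p$-axis.

Let $\vartheta$ be the angle between $\gamma_t$ and the $p$-axis, which is bounded. For $c>0$, the functions $\pm\vartheta-\frac\pi2-c(|x|^2+2t)$ solve the heat equation along $\gamma_t$, and they are negative for small $t$ and near infinity. So $|\vartheta|\le\pi/2$, and the inequality is strict by the strong maximum principle. Hence $\gamma_{t_1}$ is an entire graph of bounded height and slope. By Ecker--Huisken \cite{EH} its flow exists for all time with the same bounds, and satisfies $|\nabla^jA|^2\le C_jt^{-1-j}$ for $t\ge t_1$.

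All pointed limits of $L^R_{t_1}$ therefore have flows of uniformly bounded curvature. By compactness and uniqueness, for each fixed $t_2$ and all large $R$, the flow $L^R_t$ extends smoothly to time $t_2$ and is close to these limits.

Let $L_t$ be the flow of $L$. On $[t_1,t_2]$ the surface $L^R_t$ is a graph over $L_t$. Since $\beta$ is exact on both, $L^R_t=L_t[u]$ for a solution $u$ of \eqref{eq-graph}. The oscillation of $u(\cdot,t_1)$ is bounded independently of $R$. Indeed, $du$ is bounded, and outside a bounded neighbourhood of $\partial D$ the function $u$ differs by a locally constant function from a potential which vanishes at $t=0$ and has bounded time derivative. After subtracting a constant, the maximum principle gives $|u|\le C$ on $[t_1,t_2]$, with $C$ independent of $t_2$ for large $R$.

Finally use the scale $r=\sqrt t$ on $L_t$, for $t_2\le t\le TR^2$. At time $t_2$ we have $\|u\|_5\le C$ by the Ecker--Huisken estimates, and $\|u\|_0\le C/t_2$. So $\|u\|_4$ is as small as we please when $t_2$ is large. Lemma \ref{lem-comp} applies with $B=Ce^{|\kappa|t/R^2}$. In the original units, the flow is smooth up to time $T$, where it is a graph over $L_T$ with potential $O(R^{-2})$ and with bounded higher derivatives. It lies in $\cU$ for large $R$. This proves Proposition \ref{prop-retract}.\qed

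\section{Changing the neck}\label{sec-change}

\begin{prop}\label{prop-change}
Every type $\sigma\in(0,\infty)^3$ is good.
\end{prop}

\begin{proof}
We show that if $\sigma$ is good then so is every $\sigma'$ in a ball about $\sigma$, whose radius is bounded below as $\sigma$ ranges over a compact set. The result then follows from Proposition \ref{prop-retract} and connectedness.

For $\sigma'$ near $\sigma$ we can write $N^{\sigma'}_t=N^\sigma_t[W]$, where $W$ is a self-similar solution of \eqref{eq-graph} and
\[
|\nabla^jW|\le o(1)\,(|x|^2+t)^{1-j/2}\qquad\text{as }\sigma'\to\sigma .
\]
Let $L_t$ be a flow showing that $\sigma$ is good. Fix a smooth concave non-decreasing function $\zeta$, with $\zeta(s)=s$ for $s\le2$ and $\zeta$ constant for $s\ge4$. In the chart at $o$ put
\[
q=|x|^2+5t,\qquad q_\rho=\rho^2\zeta(q/\rho^2),
\]
and extend $q_\rho$ by a constant. By Definition \ref{def-neck}, if $\rho_0$ is small then $r=\sqrt{q_{\rho_0}}$ is a $\Lambda$-scale on $(0,T]$. The point is that, although $\rho_0$ depends on the flow, $\Lambda$ depends only on $\sigma$, and locally uniformly.

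Let $\rho_1\ll\rho_0$ and $t_0\ll\rho_1^2$. Transfer $W(\cdot,t_0)$ to $L_{t_0}$ by normal projection, and cut it off between $|x|=\rho_1/2$ and $|x|=\rho_1$ to obtain $v_0$. Near $(o,0)$ we have $(\partial_t-\Delta)q\ge\frac12$ and $|\nabla^2q|+r^{-1}|\nabla q|\le C(\Lambda)$. Since $\zeta$ is concave, the function
\[
B=\tfrac13\eta\,e^{|\kappa|t}q_{\rho_1}
\]
satisfies \eqref{eq-barrier} with $G=0$ for small $\delta=\delta(\Lambda)$, and $B\le\eta r^2$. The conditions on $v_0$ in Lemma \ref{lem-comp} hold once $|\sigma'-\sigma|$ is less than a constant depending only on $\sigma$. Apply the lemma and let $t_0\to0$ along a subsequence. We obtain a flow $L'_t=L_t[v]$ on $(0,T]$ with $|v|\le B\le C\rho_1^2$. So $L'_T\in\cU$ if $\rho_1$ is small.

Any blow-up limit of $L'_t$ at $(o,0)$ has the form $N^\sigma_t[v_\infty]$, where $v_\infty$ solves \eqref{eq-graph} and equals $W$ at $t=0$. Both functions are $O(|x|^2+t)$ and have bounded time derivatives, so $|v_\infty-W|\le Ct$. By Lemma \ref{lem-unique} they are equal, and the limit is $N_t^{\sigma'}$.

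For small $t$, distinct sheets of $L_t$ in $\{|x|\le\rho_0\}$ are separated by at least $c(\sigma)r$. So if $\delta$ is small in terms of $\sigma$, and $\rho_1$ is small, the surfaces $L_t[sv]$, $0\le s\le1$, are all embedded, and the same holds at $t=0$ away from $o$. They form a Hamiltonian isotopy which carries the waist along. Thus $L'_t$ starts with a neck of type $\sigma'$ and has the same mutated class as $L_t$.
\end{proof}

\section{Reversing the neck}\label{sec-reverse}

Write $z$ for the complex coordinate on the base $\bR^2$, and consider the two-valued harmonic function
\[
\pm u(z)=\pm\re\int_1^z\sqrt{z^2-1}\,dz .
\]
There is no further ambiguity, as the period around $[-1,1]$ is imaginary. Let $E_\eps$ be the closure of the graph of $\pm\eps\,du$. In the fibre coordinate $w=p_1-ip_2$ it is the conic $w^2=\eps^2(z^2-1)$. It is an exact special Lagrangian, and is a Lawlor neck $N^{(a_1,a_2,0)}$ up to a unitary transformation. Writing it as a graph over $w$ where $|w|\le2\eps^2$, and over $z$ elsewhere, we find
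\begin{equation}\label{eq-Ecurv}
|\nabla^jA|\le C_j\eps^{-2-2j}.
\end{equation}

The function $u$ has no critical points apart from the branch points $\pm1$. Its zero set is a tree, made up of $[-1,1]$ and one unbounded leg in each open quadrant. We call the ends of the legs NE, NW, SW and SE. So $1$ is joined to NE and SE, and $-1$ to NW and SW.

\subsection{A thin mutation}

Use rotated coordinates $z=e^{i\pi/8}(x+iy)$, and choose the branch of $u$ near the line $\{y=0\}$ which is positive as $x\to+\infty$. Put $g(x)=u(x,0)$ and $k(x)=\partial_yu(x,0)$. Then $g'-ik=e^{i\pi/8}\sqrt{z^2-1}$, whose argument decreases from $5\pi/8$ to $\pi/4$ as $|x|$ goes from $0$ to $\infty$. So $k<0$ everywhere, and the odd function $g$ has exactly three zeros $0,\pm x_1$, with $g'>0$ for $|x|\ge x_1$.

Choose smooth functions $g_-\le g\le g_+$ with $g_\pm'>0$, equal to $g$ outside a compact interval $I$, and with strict inequalities on $[-x_1,x_1]$. Choose a smooth function $\chi$ supported in $[-\frac12,1]$ such that $\chi'>0$ on $(-\frac12,\frac12)$, $\chi'\le0$ on $[\frac12,1]$, and $\chi(\xi)+\chi(-\xi)=1$ for $|\xi|\le\frac12$. Define
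\[
f_h=(g_+-g)(x)\,\chi(y/h)+(g_--g)(x)\,\chi(-y/h),\qquad u_h=u+f_h .
\]
Then $f_h$ is supported in $I\times[-h,h]$ and $\|f_h\|_{L^1}=O(h)$.

\begin{lem}\label{lem-ridge}
For small $h$ we have $|\nabla u_h|\ge c>0$ on a fixed neighbourhood of $I\times\{0\}$. The zero set of $\pm u_h$ is a tree in which $-1$ is joined to NW and NE, and $1$ is joined to SW and SE.
\end{lem}

\begin{proof}
It suffices to consider $|y|\le h$. With $\xi=y/h$,
\begin{align*}
\partial_xu_h&=\big(1-\chi(\xi)-\chi(-\xi)\big)g'+\chi(\xi)g_+'+\chi(-\xi)g_-'+O(h),\\
\partial_yu_h&=k+O(h)+h^{-1}\big[(g_+-g)\chi'(\xi)+(g-g_-)\chi'(-\xi)\big].
\end{align*}
The first line is bounded below by a positive constant when $|\xi|\le\frac12$. The second is bounded above by a negative constant when $|\xi|\ge\frac12$. This proves the gradient bound.

Three arcs of $\{u=0\}$ cross the strip $|y|\le h$. From left to right they are the leg from $-1$ to SW, the segment $[-1,1]$, and the leg from $1$ to NE. Let them meet $\{y=h\}$ at $P_1,P_2,P_3$ and $\{y=-h\}$ at $Q_1,Q_2,Q_3$. The point $-1$ lies above the strip and $1$ lies below it. So outside the strip $P_1,P_2$ lead to $-1$, $P_3$ to NE, $Q_1$ to SW, and $Q_2,Q_3$ to $1$.

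For $\frac12\le\xi\le1$ the function $u_h$ is monotone in $y$. Up to $O(h)$ at the endpoints, its zero set there is a graph over $\{g<0<g_+\}$. This set consists of $(0,x_1)$ and an interval with right endpoint $-x_1$. So $P_2$ is joined to $P_3$, and $P_1$ to the line $\xi=\frac12$. In the same way $Q_1$ is joined to $Q_2$, and $Q_3$ to the line $\xi=-\frac12$. For $|\xi|\le\frac12$ the zero set is a single arc, since $u_h$ is monotone in $x$. So $P_1$ is joined to $Q_3$, which gives the stated tree.
\end{proof}

\begin{lem}\label{lem-ismut}
The closure of the graph of $\pm\eps\,du_h$ is embedded, and is isotopic by a compactly supported Hamiltonian isotopy to the mutation of $E_\eps$ along its waist.
\end{lem}

\begin{proof}
Double points correspond to critical points of $u_h$, so there are none. Scaling the fibres is conformally symplectic, so we may take $\eps=1$.

In suitable unitary coordinates the conics $w^2=z^2\mp1$ have as profiles two hyperbolas $sp=\pm c$. These pass on opposite sides of the vertex of $\bR^2/{\pm1}$. The potential $\pm\re\int_i^z\sqrt{z^2+1}\,dz$ of the second conic differs from $\pm u$ by $O(\log|z|)$. Cut off the difference at a large radius, and call the result $\pm\tilde u$. It has no critical points apart from $\pm i$. It agrees with $\pm u$ on both ends, which is the condition that the signed area swept out is zero. So its graph is the mutation of $E_1$. The zero set of $\tilde u$ is a tree in which $i$ is joined to NW and NE, and $-i$ to SW and SE.

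We claim that $|u_h|=|\tilde u|\circ\varphi$ for a compactly supported diffeomorphism $\varphi$ of the plane. By Lemma \ref{lem-ridge} the two trees are isomorphic as planar trees with labelled ends. Near each branch point both functions are $|\re\zeta^{3/2}|$ in a holomorphic coordinate $\zeta$, and along the edges they are absolute values of submersions. This defines $\varphi$ near the tree, and we take $\varphi$ to be the identity outside a large set. Each of the four complementary regions of either tree is simply connected and free of critical points, so it contains no closed level curve. Each level set in it has exactly two ends, and so is a single line. What remains of each region is therefore a rectangle fibred by level arcs, and we extend $\varphi$ arc by arc.

The group of compactly supported diffeomorphisms of the plane is connected \cite{Sma}. The cotangent lift of an isotopy from the identity to $\varphi$, cut off in the fibres, is the required Hamiltonian isotopy.
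\end{proof}

\subsection{Erasing the ridge}

The heat equation makes $f_h$ small in a short time. Smallness is not enough, because the curvature of $E_\eps$ at its branch points is of order $\eps^{-2}$. We therefore adjust $f_h$ slightly so that it disappears to high order.

\begin{lem}\label{lem-erase}
Let $\Omega$ be a small closed rectangle containing $I\times\{0\}$ in its interior. For small $\eps$ there are $h=h(\eps)\to0$ and a smooth function $V$ on $\bR^2\times[0,\infty)$, supported in $\Omega\times[0,1]$, such that as $\eps\to0$:
\begin{enumerate}
\item $\|V(\cdot,0)-f_h\|_{C^1}\to0$ and $\eps\|V\|_{C^{20}}\to0$;
\item the graphs of $\pm\eps\,d(u+V)$ in $\bC^2$ have a defect which is supported in $\Omega\times[0,1]$ and is $O(\eps^6)$ in $C^{12}$.
\end{enumerate}
\end{lem}

\begin{proof}
The defect of the graph of $\eps\,dU$ is
\[
\eps\Big(\partial_tU-\Delta U+\tfrac13\eps^2\tr(D^2U)^3-\tfrac15\eps^4\tr(D^2U)^5+O(\eps^6|D^2U|^7)\Big).
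\]
It is odd in $U$, and each term vanishes for $U=u$ because $D^2u$ is trace-free. Substituting $U=u+V_0+\eps^2V_1+\eps^4V_2$ leads to equations
\[
(\partial_t-\Delta)V_0=0,\qquad(\partial_t-\Delta)V_j=Q_j\quad(j=1,2).
\]
Here $Q_j$ is a polynomial in $D^2u,D^2V_0,\dots,D^2V_{j-1}$, and each of its terms contains some $D^2V_i$. We extend $u$ from $\Omega$ to a compactly supported function and solve these equations on $\bR^2\times[0,h^{1/4}]$.

For $\frac14<\gamma<\frac12$, let $\mathcal A_\gamma$ be the class of families of functions, indexed by $h$, with the following properties. Each Schwartz seminorm of each time derivative is $O(h^{-n})$ for some $n$. These seminorms are $O(h^\infty)$ outside any fixed neighbourhood of $I\times\{0\}$, and also for $t\ge h^\gamma$. Let $\Pi_\gamma$ be a smooth Fourier cut-off, equal to $1$ on frequencies at most $h^{-\gamma/2}$ and to $0$ on frequencies at least $2h^{-\gamma/2}$.

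Put $V_0=e^{t\Delta}(1-\Pi_{1/2})f_h$. This lies in $\mathcal A_\gamma$ for every $\gamma<\frac12$, and
\[
\|V_0(\cdot,0)-f_h\|_{C^1}\le Ch^{-3/4}\|f_h\|_{L^1}=O(h^{1/4}).
\]
Given $Q\in\mathcal A_\gamma$, the function
\[
\int_0^te^{(t-s)\Delta}Q(s)\,ds-\int_0^{h^\gamma}e^{(t-s)\Delta}\Pi_\gamma Q(s)\,ds
\]
solves the heat equation with source $Q$. The second integral makes sense, because $s$ times the squared frequency is at most $4$ on the support of the multiplier. All the kernels involved decay rapidly at a scale at most $h^{1/8}$, so they preserve the localisation in space. For $t\ge h^\gamma$ the function equals $\int_0^{h^\gamma}e^{(t-s)\Delta}(1-\Pi_\gamma)Q(s)\,ds+O(h^\infty)$. This is $O(h^\infty)$ for $t\ge h^{\gamma'}$ if $\gamma'<\gamma$. So the solution lies in $\mathcal A_{\gamma'}$.

Applying this twice gives $V_0,V_1,V_2\in\mathcal A_{1/3}$. Let $V$ be $V_0+\eps^2V_1+\eps^4V_2$, cut off to $\Omega\times[0,h^{1/4}]$. The cut-off costs $O(h^\infty)$. There is an $n$ such that each $V_j$ is $O(h^{-n})$ in $C^{20}$ and the defect is $O(\eps^7h^{-n})+O(h^\infty)$ in $C^{12}$. Take $h=\eps^{1/(2n)}$.
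\end{proof}

\begin{prop}\label{prop-reverse}
There is a Lagrangian Hamiltonian isotopic to $\mu_D(L)$ whose flow is smooth and enters $\cU$ before time $T$.
\end{prop}

\begin{proof}
We choose $\eps$, then $\nu$, then $\rho$, each small. Write $E_\eps=N^{(a_1,a_2,0)}$ and put $\sigma=(a_1,a_2,\nu)$. By Proposition \ref{prop-change} this type is good. Take a flow showing this, multiply lengths by $\rho^{-1}$, and translate time so that the original time $\rho^2/(2\nu)$ becomes $0$. Call the result $L_t$, $0\le t\le T_\rho$, where $T_\rho<T\rho^{-2}$.

As $\rho\to0$, the flow $L_t$ converges near $o$ to $\sqrt{1+2\nu t}\,N^\sigma$. As $\nu\to0$, this converges locally to the static flow $E_\eps$. By \eqref{eq-Ecurv}, the continuity of $N^\sigma$ in $\sigma$, and Definition \ref{def-neck},
\[
r=\sqrt{\eps^4+ct}
\]
is a $\Lambda$-scale for $L_t$ on the whole of $[0,T_\rho]$. Here $c>0$ is small, depending on the flow but not on $\rho$, and $\Lambda$ is an absolute constant.

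Over $\Omega\times[0,1]$ the neck of $L_t$ consists of two graphs, as close as we please to those of $\pm\eps\,du$. Add $\pm\eps\,dV$ to them and call the result $\hat L_t$. Then $\hat L_t=L_t$ for $t\ge1$. By Lemma \ref{lem-erase}, its defect is $O(\eps^6)$ and vanishes for $t\ge1$, and $r$ is still a scale with an absolute constant. For small $\eps$ the function
\[
B=\eps^5e^{|\kappa|\rho^2t}(2-e^{-t})
\]
satisfies \eqref{eq-barrier}, and $B\le\eta\eps^4\le\eta r^2$. So by Lemma \ref{lem-comp} the flow of $\hat L_0$ is smooth on $[0,T_\rho]$. In the original units, its final surface is a graph over a fixed element of $\cU$. The potential is $O(\rho^2)$ and its higher derivatives are bounded, since the final scale is comparable to $\sqrt{cT}$. So this surface lies in $\cU$ for small $\rho$.

It remains to identify $\hat L_0$. By Lemmas \ref{lem-ridge} and \ref{lem-erase}(1), no function on the segment from $u_h$ to $u+V(\cdot,0)$ has a critical point in $\Omega$. So the graph of $\pm\eps\,d(u+V(\cdot,0))$ is embedded. By Lemma \ref{lem-ismut} it is Hamiltonian isotopic, within some ball, to the mutation of $E_\eps$. On a larger ball $L_0$ is an arbitrarily small exact perturbation of $E_\eps$. Hence $\hat L_0$ is embedded and is Hamiltonian isotopic to the mutation of $L_0$ along its waist, that is, to $\mu_D(L)$.
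\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-mut}]
We use induction on the number of mutations. Proposition \ref{prop-reverse} gives $L^1$, in the class of the first mutation of $L$, whose flow enters $\cU$ before time $T/2$. By continuous dependence on initial data, the same holds on a neighbourhood $\cU^1$ of $L^1$ in its class. The Lagrangian $L'$ is obtained from $L^1$ using one mutation fewer. Apply the inductive hypothesis to $L^1$, $\cU^1$ and $T/2$.
\end{proof}

To pass from a neighbourhood to convergence we need a standard stability statement; compare \cite{Li}.

\begin{lem}\label{lem-stable}
Let $L$ be a minimal Clifford torus in $\bCP^2$, or a closed connected embedded special Lagrangian in a Calabi--Yau surface. Then $L$ has a neighbourhood $\cU$ in its Hamiltonian isotopy class from which every flow is smooth for all time and converges smoothly, to a minimal Clifford torus or to $L$ respectively.
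\end{lem}

\begin{proof}
Consider \eqref{eq-graph} over the static flow $L$, modulo constants. Its linearisation is $\Delta+\kappa$. In the Calabi--Yau case this operator is strictly negative. On the Clifford torus $\kappa=6$, and the eigenvalues of $-\Delta$ are $3|k|^2$ for $k\in\bZ^3$ with $\sum k_j=0$; see also \cite{Oh}. So $\Delta+6$ is non-positive. Its kernel has dimension six, and is the tangent space to the $PU(3)$-orbit of $L$.

By the implicit function theorem, a nearby Lagrangian can be written as $\tilde L[v]$, with $\tilde L$ in the orbit and $v$ orthogonal to the constants and the kernel. In the Calabi--Yau case $\tilde L=L$. After a fixed time the linear flow divides $\|v\|_{C^{2,\alpha}}$ by at least four. The nonlinear error and the new adjustment of $\tilde L$ are $O(\|v\|_{C^{2,\alpha}}^2)$. So the norm is at least halved at each step and the adjustments are summable. Interior estimates give smooth convergence.
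\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm-main} and \ref{thm-itin}]
Each Vianna torus is an iterated mutation of the Clifford torus. Apply Theorem \ref{thm-mut} to the neighbourhood given by Lemma \ref{lem-stable}. A flow converges to a minimal Clifford torus exactly when it enters such a neighbourhood, which is an open condition on the initial torus. This proves Theorem \ref{thm-main}.

For Theorem \ref{thm-itin}, start with an open set in the class of $L^n$ from which the flow converges. Any two Vianna tori are related by mutations. So Theorem \ref{thm-mut} gives an open set in the class of $L^{n-1}$ which flows into it. Repeat down to $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CY}]
For each $j$, the sphere $S_j=\tau_V^j(S)$ meets $V$ transversely in one point. The two Lagrangian surgeries of $S_j\cup V$ are Hamiltonian isotopic to $S_{j-1}$ and $S_{j+1}$ \cite[Appendix]{Sei}, so these two spheres differ by a mutation. Hence $S_{2k}$ is an iterated mutation of $S$. Apply Theorem \ref{thm-mut} and Lemma \ref{lem-stable}.
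\end{proof}

\end{document}
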